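\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Kri}{\mathsf{Kripke}}
\newcommand{\Two}{\mathsf{2D}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\absurd}{\mathsf{absurd}}
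\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wf}{wf}
\DeclareMathOperator{\ill}{ill}
\DeclareMathOperator{\ext}{ext}

\title{Two-dimensional Kripke Semantics\\ and the Semantic Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Categories and profunctors provide a proof-relevant version of the Kripke
  semantics of intuitionistic modal logic. We show that this semantics
  characterises strictly more logics than Kripke's. Whether it characterises any
  logic beyond the reach of topological spaces, or of complete Heyting algebras,
  depends on large cardinals.
\end{abstract}

\section{Introduction}

Not every modal logic is the logic of a class of Kripke frames
\cite{thomason72}. A basic question about any semantics is therefore which
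logics it can characterise. Over an intuitionistic base the familiar semantics
form a hierarchy, which runs from Kripke frames through topological spaces and
locales to arbitrary Heyting algebras \cite{bh}.

Kavvos \cite{kavvos1} has recently added a dimension to the bottom level. In
\emph{two-dimensional Kripke semantics} a frame is a category equipped with a
profunctor. A formula denotes a presheaf, whose elements are its proofs at the
various worlds, and it is valid if it always has a proof at every world. The
resulting structures are categorical models of modal type theory. Formally they
run parallel to Kripke's, with presheaves in the role of upper sets. It is
tempting to conclude that the new dimension affects only proofs, and that on
forgetting these we are back with the Kripke-complete logics.

This paper shows otherwise, and locates the new semantics in the hierarchy.
Write $\Kri\subseteq\Top\subseteq\Loc$ for the classes of intuitionistic modal
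logics that are complete for Kripke frames, topological spaces, and complete
Heyting algebras. Write $\Two$ for those complete for \emph{normal}
two-dimensional frames, i.e.\ those on which the rules of the logic are sound.

\begin{theorem}\label{thm:main}\hfill
  \begin{enumerate}
    \item $\Kri\subsetneq\Two$ and $\Top\not\subseteq\Two$. In fact, some
      formula is valid on a non-empty normal two-dimensional frame, but on no
      non-empty Kripke frame.
    \item There is a formula which is valid in no non-trivial complete algebra,
      and which is valid on some non-empty normal two-dimensional frame if and
      only if the measurable cardinals do not form a proper class.
    \item If there is a proper class of Woodin cardinals then
      $\Two\subseteq\Loc$. If there is a proper class of extendible cardinals
      then $\Two\subseteq\Top$.
  \end{enumerate}
\end{theorem}

Thus proof-relevance always yields new complete logics, but how far it reaches
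depends on the universe of sets. Under Vop\v{e}nka's principle we have
\[
  \Kri\subsetneq\Two\subsetneq\Top.
\]
In G\"odel's constructible universe $\Two$ is incomparable with both $\Top$ and
$\Loc$.

Two difficulties stand in the way. The first is that presheaves, ordered by
entailment, really do resemble a lattice of upper sets: they have all
set-indexed meets and joins, and each is a join of connected ones. The one
difference is that they may form a proper class. To separate the two semantics
we must detect this with a single propositional formula. I do so in two ways, by
a hat-guessing argument and by a form of the Burali-Forti paradox.

The second is that the language has only one pair of modalities. Here the second
dimension helps. Every adjunction between presheaf categories comes from a
profunctor, and finitely many profunctors fit into one. We may consequently
reason with any finite collection of adjoint functors as if they were
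modalities.

In \S\ref{sec:frames} I define the logic of a two-dimensional frame, and show
that no Kripke-complete logic is lost. In \S\ref{sec:networks} I encode
collections of adjunctions. The two separating formulae are constructed in
\S\ref{sec:kripke} and \S\ref{sec:locales}, and the upper bounds are proved in
\S\ref{sec:large}.

We work in ZFC; for large cardinals see Kanamori \cite{kanamori}. As in
\cite{kavvos1}, presheaves are covariant functors $\CC\to\Set$, and
$\yo(w)=\Hom(w,-)$. I write $X\lesssim Y$ if there exists a morphism $X\to Y$,
and call $X$ \emph{pointless} if it has no global element $1\to X$. Every
presheaf is the coproduct of its connected components, and a morphism from a
connected presheaf to a coproduct lands in one summand.

\section{Frames and Logics}\label{sec:frames}

Our base is intuitionistic propositional logic with a Galois connection
\cite{dzik}. It has modalities $\bd$ and $\Box$, and two rules which make
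$\bd\varphi\to\psi$ and $\varphi\to\Box\psi$ interderivable. A \emph{logic} is a
set of formulae that contains the intuitionistic theorems and is closed under
these rules, modus ponens, and substitution. An \emph{algebra} is a Heyting
algebra with an adjunction $\bd\dashv\Box$. A logic is \emph{complete} for a
kind of algebra if it consists of the formulae valid in some class of algebras
of that kind.

The class $\Loc$ arises from the algebras that are complete lattices, and $\Top$
from those that are lattices of open sets; in both cases the adjunction is
arbitrary. The class $\Kri$ arises from \emph{Kripke frames}
$(W,\sqsubseteq,R)$, where $W$ is a poset and $w'\sqsubseteq w\mathrel{R}
v\sqsubseteq v'$ implies $w'\mathrel{R}v'$. The algebra of such a frame is the
lattice $\Up(W)$ of upper sets, with $\bd S=\{v\mid\exists w\in S.\
w\mathrel{R}v\}$.

\subsection{The algebra of a two-dimensional frame}

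A \emph{two-dimensional frame} $\Fr=(\CC,R)$ is a small category with a
profunctor $R:\CC^\op\times\CC\to\Set$. Its \emph{size} is the number of arrows
of $\CC$ and elements of $R$.\footnote{In \cite{kavvos1} the category is also
Cauchy-complete. This can always be arranged without changing its presheaves,
its logic, or an infinite bound on its size.} Formulae are interpreted in
$[\CC,\Set]$. The intuitionistic connectives are finite products, finite
coproducts and exponentials, and
\[
  (\Box X)(w)=\Hom(R(w,-),X).
\]
The left adjoint $\bd$ is the cocontinuous functor with $\bd\yo(w)=R(w,-)$.

The \emph{support} of $X$ is $\supp X=\{w\mid X(w)\neq\emptyset\}$. A formula is
\emph{valid} on $\Fr$ if under every interpretation of its variables it is
supported at every world. Accordingly, we say that $X$ \emph{entails} $Y$ if
$X\Rightarrow Y$ is supported everywhere. By the Yoneda lemma this amounts to
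\[
  X\le Y\quad\text{iff}\quad P\times X\lesssim Y,
  \qquad\text{where }P=\textstyle\sum_w\yo(w).
\]

There is one point to watch: the valid formulae need not form a logic. If $\CC$
is the two-element group and $R=1$, then $p\lor\neg p$ is valid but
$\Box(p\lor\neg p)$ is not. We must therefore ask that the rules be sound.

\begin{definition}
  A frame is \emph{normal} if $\bd X\le Y$ is equivalent to $X\le\Box Y$ for all
  $X,Y$. In that case $\Alg(\Fr)$ is the algebra of presheaves modulo mutual
  entailment.
\end{definition}

This algebra may be a proper class. It validates the same formulae as $\Fr$, and
it is non-trivial if $\CC$ is non-empty. Products and coproducts provide it with
all set-indexed meets and joins. The class $\Two$ consists of the logics that
are complete for the algebras $\Alg(\Fr)$.

Call $\Fr$ \emph{rooted} if $\CC$ has an initial object. Then $1\lesssim P$, so
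$\le$ coincides with $\lesssim$, and $\Fr$ is automatically normal. The frames
behind our separating formulae will be rooted.

\begin{remark}
  One may prefer to call a formula valid when it always has a global element.
  This amounts to replacing $P$ by $1$, and makes every frame normal. All the
  proofs below apply to that notion too, except that of
  Proposition~\ref{prop:unravel}.
\end{remark}

\subsection{First comparisons}

A poset is a category, but its presheaves may refute formulae that its upper
sets validate. The remedy is to unravel it.

\begin{proposition}\label{prop:unravel}
  Every Kripke frame has the same algebra as some normal two-dimensional frame.
  Hence $\Kri\subseteq\Two$.
\end{proposition}
\begin{proof}
  Let $\CC$ be the free category on the graph with an edge $w\to v$ whenever
  $w\sqsubseteq v$. Put $\widehat R(w,-)=\sum_{w R v}\yo(v)$, with a path $w'\to
  w$ acting by inclusion of summands. It suffices to show that the surjection
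  $\supp$ from presheaves onto $\Up(W)$ preserves the connectives.

  This is clear for finite products and coproducts, and for $\Box$ because
  $(\Box X)(w)\cong\prod_{wRv}X(v)$. As $X$ is a colimit of the representables
  at its support, $\supp\bd X$ is the union of the $\supp\widehat R(w,-)$ for
  $w\in\supp X$, as required.

  Finally, we must show that $\yo(w)\times X\lesssim Y$ iff every $v\sqsupseteq
  w$ in $\supp X$ is in $\supp Y$. Necessity is clear. For sufficiency choose
  $y_v\in Y(v)$ for each such $v$. Given a path $\pi:w\to u$ and $x\in X(u)$,
  write $\pi=\pi_2\circ\pi_1$, where $\pi_1:w\to v$ is the shortest initial
  segment ending in $\supp X$. Send $(\pi,x)$ to $\pi_2\cdot y_v$. This is
  natural, since prolonging $\pi$ does not change $\pi_1$.
\end{proof}

On the other hand, a convergent sequence is already beyond the reach of
presheaves.

\begin{proposition}\label{prop:top}
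  $\Top\not\subseteq\Two$.
\end{proposition}
\begin{proof}
  Give $\omega+1$ the order topology, and put $\bd\emptyset=\emptyset$ and $\bd
  U=(\min U,\omega]$ for non-empty open $U$. This preserves unions, so it has a
  right adjoint. The formula $a_n=\bd^n\top$ denotes $[n,\omega]$. The algebra
  refutes $p\lor\neg p$, and validates
  \begin{gather*}
    p\lor\neg p\lor a_n,\qquad
    \Box a_{n+1}\leftrightarrow a_n,\qquad
    \bd p\to\bd(p\land\neg\bd p),\\
    (p\lor\bd p)\land\bd\top\to\bd\Box(p\lor\bd p).
  \end{gather*}
  Suppose a normal frame validates these, and let $z=\bigwedge_n a_n$ in its
  algebra. The $a_n$ decrease and $\Box$ preserves meets, so $\Box z=z$, whence
  $\bd z\le z$. The last formula now gives $z\le\bd z$. The third then gives
  $\bd z=\bot$, so $z=\bot$.

  By the first formula, each component of $P$ maps either to $p\lor\neg p$ or to
  every $a_n$. In the latter case it maps to their product $z$, which is
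  impossible. So the frame validates $p\lor\neg p$.
\end{proof}

\subsection{Related work}

Reading truth as the existence of an invariant proof goes back to L\"auchli
\cite{lauchli}, whose completeness theorem was put in categorical form by Harnik
and Makkai \cite{harnik}. Akbar Tabatabai \cite{akbar} computes the entailment
order of several presheaf categories, and notes that it can be a proper class.
In combinatorics such orders are known as \emph{homomorphism orders}, and their
Heyting structure is a standard tool \cite{npt}.

\section{Networks}\label{sec:networks}

We now make room for many modalities. A \emph{signature} is a finite directed
graph with at least one vertex; the vertices are called \emph{sorts}. A
\emph{model} of it has a Heyting algebra $B_i$ for each sort $i$, and an
adjunction $a_!\dashv a^*$, with $a_!:B_i\to B_j$, for each edge $a:i\to j$.
\emph{Terms} are built from sorted variables by the Heyting operations and these
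adjoints. A \emph{rule} is a universally quantified implication
\[
  s_1\le t_1,\ \dots,\ s_k\le t_k\ \Longrightarrow\ s\le t,
\]
or one of the same form with the conclusion $\absurd$, which never holds.

A \emph{network} assigns a non-empty small category $\CC_i$ to each sort, and an
adjunction between presheaf categories to each edge. Its \emph{standard model}
consists of these presheaf categories, ordered by $\lesssim$. Its \emph{size} is
the total size of the $\CC_i$ and of the presheaves $a_!\yo(w)$.

Any particular presheaf $K$ can be named in a network: it is the value at $\top$
of the left adjoint $S\mapsto S\times K$ out of $\Set$. So can any functor of
the form $X\mapsto\bigl(s\mapsto\Hom(K_s,X)\bigr)$, for it is a right adjoint.

\begin{lemma}[Encoding]\label{lem:encode}
  For every finite set $\mathcal Q$ of rules over a signature there is a formula
  $\chi$ with the following properties.
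  \begin{enumerate}
    \item Every non-trivial algebra $B$ that validates $\chi$ yields a model of
      $\mathcal Q$. Its sorts are principal ideals $\down e_i$ of $B$, where the
      $e_i$ are variable-free formulae. Its adjoints are composites of maps of
      the forms $e_j\land\bd(-)$ and $e_i\land\Box(e_j\to-)$.
    \item If $\mathcal Q$ holds in the standard model of a network of size at
      most $\lambda\ge\omega$, then $\chi$ is valid on a rooted frame of size at
      most $\lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Subdivide every edge, composing with an identity adjunction in the case of a
  network. We may thus assume that there are no loops or parallel edges. Number
  the sorts $1,\dots,m$, and define
  \[
    \tau_i=\bd^i\top\land\neg\bd^{i+1}\top\quad(0\le i\le m),
    \qquad
    e_i=\bd\tau_0\land\bd\tau_i\quad(1\le i\le m).
  \]
  In any algebra $\down e_i$ is a Heyting algebra, with implication $e_i\land
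  (x\to y)$. For an edge $a:i\to j$ the maps
  \[
    a_!x=e_j\land\bd x,\qquad a^*y=e_i\land\Box(e_j\to y)
  \]
  are adjoint. This is a model of the signature. It also translates terms into
  formulae, a variable of sort $i$ becoming $e_i\land p$. Translate a rule as
  \[
    \tau_0\land\Box(s_1\to t_1)\land\dots\land\Box(s_k\to t_k)\ \to\ \Box(s\to t),
  \]
  with $\bot$ as the consequent if its conclusion is $\absurd$. Let $\chi$ be
  the conjunction of the translated rules and
  $\nu=\neg\neg\bigvee_{i\le m}\bd^i\tau_0$.

  (1) Suppose the premises of a rule hold. Then $\tau_0\le\Box(s\to t)$, so
  $\bd\tau_0\land s\le t$. As $s\le e_i\le\bd\tau_0$ for some $i$, we get $s\le
  t$. If the conclusion is $\absurd$ we get $\tau_0=\bot$ instead. Then
  $\nu=\bot$, which is impossible in a non-trivial algebra.

  (2) Take the disjoint union of the $\CC_i$ and of $m+1$ isolated worlds
  $c_0,\dots,c_m$, and freely adjoin an initial object $r$. Define $R$ by
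  \begin{itemize}
    \item $R(w,v)=\Hom(w,v)$ if $w,v\in\CC_i$;
    \item $R(w,v)=(a_!\yo(w))(v)$ if $w\in\CC_i$, $v\in\CC_j$, and $a:i\to j$;
    \item $R(c_i,c_{i+1})=1$, and $R(c_0,v)=R(c_i,v)=1$ for $v\in\CC_i$;
    \item $R(r,v)=1$ for $v\notin\{r,c_0\}$;
  \end{itemize}
  and let it be empty otherwise. This is a profunctor.

  We have $\bd\top=R(r,-)$. By induction, for $1\le i\le m+1$ the support of
  $\bd^i\top$ consists of all the $\CC_j$ and of the $c_k$ with $k\ge i$. So
  $\tau_i$ is supported at $c_i$ alone, and is equivalent to $\yo(c_i)$. Hence
  $\bd\tau_i$ is equivalent to $R(c_i,-)$, and $e_i$ to the subterminal presheaf
  supported on $\CC_i$. It follows that $\down e_i$ is $[\CC_i,\Set]$ ordered by
  $\lesssim$. The left adjoints agree with those of the network, because they do
  so on representables; hence so do the right adjoints. We have recovered the
  standard model.

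  The antecedent of a translated rule is empty away from $c_0$. At $c_0$ the
  formula $\Box(s\to t)$ denotes $\Hom(R(c_0,-)\times s,t)\cong\Hom(s,t)$. Thus
  the translation of a true rule is valid. Finally,
  $\bigvee_{i\le m}\bd^i\tau_0$ is supported everywhere but at $r$, so $\nu$ is
  valid.
\end{proof}

\subsection{Related work}

Simulating several modalities with fewer by means of marked worlds is a
technique of Thomason \cite{thomason74}. The correspondence between profunctors
and adjunctions is classical, and is the basis of \cite{kavvos1}.

\section{Beyond Kripke Frames}\label{sec:kripke}

In a lattice of upper sets every element other than $\top$ lies below some $d$
that is not the meet of strictly larger elements. I will exhibit a presheaf $A$
above which this visibly fails, in the sense that a term produces the larger
elements.

\subsection{Presheaves on Baire space}

Order $\omega^\omega$ pointwise, and let $\mathbf
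E=[(\omega^\omega)^\op,\Set]$. Write $g=^*h$ if two sequences differ in finitely
many places. Let $U_{n,k}\in\mathbf E$ be the subterminal presheaf supported on
$\{h\mid h(n)<k\}$. For $X\in\mathbf E$ define $Z_nX\in\mathbf E$ by
\[
  (Z_nX)(f)=\Hom(U_{n,f(n)},X).
\]

Next, let $A(f)$ be the set of all tuples $(c,(\lhd_n)_{n\in\omega})$ in which
$c:\down f\to\omega$ is a function, the $\lhd_n$ are binary relations on $\down
f$, and for all $n$:
\begin{enumerate}
  \item[(i)] $\lhd_n$ has no infinite descending sequence;
  \item[(ii)] $\lhd_n$ is invariant under $=^*$ in both arguments;
  \item[(iii)] if $c(g),c(h)\le n$ and $h(n)>g(n)$, then $h\lhd_n g$.
\end{enumerate}
Restriction of functions and relations makes $A$ a presheaf.

\begin{lemma}\label{lem:A}
  $A$ is pointless.
\end{lemma}
\begin{proof}
  As $\omega^\omega$ is directed, a global element gives a function $c$ and
  relations $\lhd_n$ on all of $\omega^\omega$. They satisfy (ii) and (iii), and
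  they satisfy (i) on every bounded set.

  In fact they satisfy (i) outright. Given a descending sequence $(h_k)_k$,
  replace the first $k$ values of $h_k$ by zero. By (ii) the sequence is still
  descending, and it is now bounded by $i\mapsto\max_{k\le i}h_k(i)$.

  By (i) and (iii) each set $S_n=\{h(n)\mid c(h)\le n\}$ is finite. Choose $g$
  with $g(n)\notin S_n$ for every $n$. Taking $n=c(g)$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:Z}
  If $X$ is pointless, then $Z_nX\not\lesssim X$ for every $n$, but
  $\prod_nZ_nX\lesssim A$.
\end{lemma}
\begin{proof}
  Let $T_n=\bigcup_k\Hom(U_{n,k},X)$, ordered by extension. Since
  $\bigcup_kU_{n,k}=1$ and $X$ is pointless, $T_n$ has no infinite chain.

  Suppose $\phi:Z_nX\to X$. Let $s_0$ be the empty map, and define
  $s_{k+1}:U_{n,k+1}\to X$ by
  \[
    s_{k+1}(h)=\phi_h(s_k\res U_{n,h(n)}).
  \]
  This is natural in $h$ because $\phi$ is. By induction $s_{k+1}$ extends
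  $s_k$, so we have an infinite chain. This proves the first claim.

  For the second, choose a representative in each $=^*$-class of $\prod_nT_n$,
  and write $\rho(s)$ for the representative of $s$. Let
  $x\in\prod_n(Z_nX)(f)$. For $h\le f$ let $x^h\in\prod_n T_n$ be its
  restriction to $h$, so that $x^h_n=x_n\res U_{n,h(n)}$. Let $c(h)$ be the
  least index from which on $x^h$ agrees with $\rho(x^h)$. Put
  \[
    h\lhd_ng\quad\text{iff}\quad\rho(x^h)_n\text{ properly extends }\rho(x^g)_n.
  \]
  Condition (i) holds because $T_n$ has no infinite chain. Condition (ii) holds
  because $g=^*h$ implies $x^g=^*x^h$. In the situation of (iii) we have
  $\rho(x^h)_n=x^h_n$ and $\rho(x^g)_n=x^g_n$, and the former properly extends
  the latter. So we have an element of $A(f)$. It is natural in $f$, as the data
  at $g$ and $h$ depend only on $x^g$ and $x^h$.
\end{proof}

\subsection{The formula}

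To state these facts with finitely many rules we make the index $n$ a sort. Take
a network on $\Set$, $\Set^\omega$, $\mathbf E$ and $\mathbf E^\omega$ which
names $A$ and contains:
\begin{itemize}
  \item the right adjoint $Z=(Z_n)_n:\mathbf E\to\mathbf E^\omega$;
  \item the right adjoint $\Pi:\mathbf E^\omega\to\mathbf E$, which takes the
    product;
  \item the left adjoint $S\mapsto\overline S:\Set^\omega\to\mathbf E^\omega$,
    which takes constant presheaves;
  \item the left adjoint $\up:\Set^\omega\to\Set^\omega$, with $(\up
    S)_n=\sum_{k<n}S_k$.
\end{itemize}
With $x$ of sort $\mathbf E$ and $S$ of sort $\Set^\omega$, consider the rules
\begin{align}
  &\top\le A\ \Longrightarrow\ \absurd \tag{A1}\\
  &\Pi Zx\le A\lor x \tag{A2}\\
  &S\land\up S\le\bot,\ \ \Pi(\overline S\to Zx)\le x\ \Longrightarrow\ \top\le x \tag{A3}\\
  &S\le\up S\ \Longrightarrow\ S\le\bot \tag{A4}\\
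  &\top\le S\lor\neg S,\qquad\top\le\overline\top. \tag{A5}
\end{align}

\begin{theorem}\label{thm:kripke}
  Some formula is valid on a rooted two-dimensional frame, but on no non-empty
  Kripke frame. Hence $\Two\not\subseteq\Kri$.
\end{theorem}
\begin{proof}
  The rules hold in the standard model. Indeed, (A1) is Lemma~\ref{lem:A}, and
  (A2) follows from Lemma~\ref{lem:Z}. The sort $\Set^\omega$ is equivalent to
  the power set of $\omega$, which gives (A4) and (A5). The first premise of
  (A3) says that $S$ is supported on at most one $n$. Then $\Pi(\overline S\to
  Zx)$ is equivalent to $\top$ or to $Z_nx$, and Lemma~\ref{lem:Z} applies
  again. So the formula $\chi$ of Lemma~\ref{lem:encode} is valid on a rooted
  frame.

  Suppose $\chi$ is valid on a non-empty Kripke frame. We obtain a model of the
  rules whose sorts are lattices of upper sets. Call $S$ \emph{thin} if
  $S\land\up S=\bot$, and let $S_0$ be the complement of the join of all thin
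  elements. Then $S_0\land\neg\up S_0$ is thin and below $S_0$, so it is $\bot$.
  By (A5) and (A4) we get $S_0=\bot$. So the thin elements have join $\top$, and
  hence so do their images $\overline S$. As $\Pi$ preserves meets,
  \begin{equation}\label{eq:meet}
    \Pi Zx=\bigwedge_{S\text{ thin}}\Pi(\overline S\to Zx).
  \end{equation}

  By (A1) there is a world $w$ of sort $\mathbf E$ outside $A$. Let $d$ be the
  largest upper set of that sort which omits $w$. Then $A\le d\ne\top$. By (A3)
  none of the $\Pi(\overline S\to Zd)$ with $S$ thin is below $d$, so each
  contains $w$. By \eqref{eq:meet} so does $\Pi Zd$. But $\Pi Zd\le d$ by (A2),
  a contradiction.

  The logic of our rooted frame is consistent and contains $\chi$, so it is not
  in $\Kri$.
\end{proof}

Together with Propositions~\ref{prop:unravel} and~\ref{prop:top} this proves
Theorem~\ref{thm:main}(1).

\subsection{Related work}

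Guessing a sequence by the representative of its $=^*$-class is the
Gabay--O'Connor strategy for infinite hat problems; see Hardin and Taylor
\cite{hardin}. The first half of Lemma~\ref{lem:Z} is L\"ob induction, as used
in the topos of trees \cite{birkedal}.

\section{Beyond Locales}\label{sec:locales}

To rule out all complete algebras we will force them to contain a copy of the
ordinals. Well-founded trees provide the successor step. The difficulty is at
limits, where the join of all the well-founded trees in an algebra might simply
be ill-founded. We prevent this by pairing each tree with a dual object.

\subsection{Trees and their duals}

Let $\mathbf T=[\omega^\op,\Set]$. Write $\Gamma X=\Hom(1,X)$ for the set of
infinite branches of $X$. The \emph{later} functor is given by $(\later X)_0=1$
and $(\later X)_{n+1}=X_n$. Both are right adjoints, and $\Gamma\later X\cong
\Gamma X$. A morphism $\later X\to X$ produces a branch of $X$ by recursion.

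Fix an infinite cardinal $\lambda$ and a bijection
$[-,-]:\lambda\times\lambda\to\lambda$. Let $\Lambda$ be a monoid of $\lambda$
many functions $\lambda\to\lambda$ which contains the two projections of this
bijection, the indicator function $\delta_\xi$ of each $\xi\in\lambda$, and for
each $b:2\times2\to2$ a function taking $[i,j]$ to $b(i,j)$. Let $\mathbf
D=[\omega\times\Lambda,\Set]$, and define $D:\mathbf T^\op\to\mathbf D$ by
\[
  (DX)_n=\lambda^{X_n},
\]
with $\Lambda$ acting by postcomposition.

\begin{lemma}\label{lem:dual}
  If no cardinal above $\lambda$ is measurable, then $DX\lesssim DY$ implies
  $Y\lesssim X$.
\end{lemma}
\begin{proof}
  We first show that an equivariant $h:\lambda^S\to\lambda$ is evaluation at a
  unique point. As $h$ commutes with the projections, $h[f,g]=[hf,hg]$. As it
  commutes with $\delta_1$, it takes indicator functions to $\{0,1\}$. It
  therefore preserves the Boolean operations on them, and defines an ultrafilter
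  $\mathcal U$ on $S$. As it commutes with each $\delta_\xi$, we have
  $f^{-1}(hf)\in\mathcal U$ for all $f$. So every partition of $S$ into at most
  $\lambda$ parts has a part in $\mathcal U$, i.e.\ $\mathcal U$ is
  $\lambda^+$-complete. The completeness of a non-principal countably complete
  ultrafilter is a measurable cardinal. Hence $\mathcal U$ is principal, and $h$
  is evaluation at its generator.

  Now let $\phi:DX\to DY$. For $y\in Y_n$ the map $f\mapsto\phi_n(f)(y)$ is
  evaluation at a unique $\psi_n(y)\in X_n$. By uniqueness, the naturality of
  $\phi$ in $n$ gives that of $\psi$.
\end{proof}

Let $\mathbf F$ be the category of families of pairs $(X_i,Y_i)_{i\in I}$ with
$X_i\in\mathbf T$ and $Y_i\in\mathbf D$. It is the presheaf category on the
disjoint union of the two base categories with a terminal object freely
adjoined. Write $\pair XY$ for a family with one member. These are the connected
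objects, and a general object is $u=\sum_i\pair{X_i}{Y_i}$. Define two functors
into $\mathbf D$, one covariant and one contravariant, by
\[
  \ill u=\sum_i\Gamma X_i\times Y_i,
  \qquad
  \ext u=\prod_i\bigl(\Hom(Y_i,D1)+DX_i\bigr),
\]
where sets are regarded as constant presheaves.

\begin{lemma}\label{lem:terms}
  There is a network of size at most $\lambda$, whose signature does not depend
  on $\lambda$, in which $\Gamma$, $\later$, $\pair--$, $\ill$, $D$ and $\ext$
  are terms. In every model of the signature the first four are monotonic, and
  $D$ turns joins into meets.
\end{lemma}
\begin{proof}
  We have $\pair XY=\pair X1\times\pair1Y$. The functors $\pair-1$ and $\pair1-$
  are right adjoint to $u\mapsto\sum_iX_i$ and $u\mapsto\sum_iY_i$. The functor
  $\ill$ is a right adjoint, because $(\ill u)(s)=\Hom(\pair1{\yo(s)},u)$.

  Both $D$ and $\ext$ have the form $\Phi(X)(s)=\Hom(X,K_s)$. For $D$ take
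  $K_s(k)=(D\yo(k))(s)$, and for $\ext$ take $\pair1{D1}+\pair{K_s}1$. View $K$
  as a presheaf on the product of the two base categories concerned, and let $p$
  and $q$ be the projections. Then
  \begin{equation}\label{eq:contra}
    \Phi(X)\cong q_*(p^*X\Rightarrow K),
  \end{equation}
  where the restriction $p^*$ is used as a left adjoint, and the right Kan
  extension $q_*$ as a right adjoint. Such a term turns joins into meets in any
  model. All the categories and representing objects involved have size at most
  $\lambda$.
\end{proof}

\subsection{The formula}

Write $\wf(x)$ for $\Gamma x\le\bot$, and consider the rules
\begin{align}
  &\wf(x)\ \Longrightarrow\ \wf(\later x)\tag{B1}\\
  &\wf(x),\ \ Dx\le D\later x\ \Longrightarrow\ \absurd\tag{B2}\\
  &\wf(x),\ \ \pair x{Dx}\le u\le\pair x\top\lor\pair\top{Dx}
    \ \Longrightarrow\ \ill u\lor\ext u\le Dx\tag{B3}\\
  &\ill u\lor\ext u\le Dx\ \Longrightarrow\ \wf(x).\tag{B4}
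\end{align}

\begin{lemma}\label{lem:sound}
  If no cardinal above $\lambda$ is measurable, these rules hold in the standard
  model.
\end{lemma}
\begin{proof}
  (B1) is clear. For (B2), Lemma~\ref{lem:dual} gives $\later X\lesssim X$, so
  $X$ has a branch.

  For (B3), let $X$ have no branch. Then $\Hom(DX,D1)$ is empty by
  Lemma~\ref{lem:dual}, and so
  \[
    \ill u\lesssim\ill(\pair X1+\pair1{DX})\cong DX,
    \qquad
    \ext u\lesssim\ext\pair X{DX}\cong DX.
  \]

  For (B4), suppose the premise holds and $X$ has a branch. Then $DX\lesssim
  D1$, so both $\ill u$ and $\ext u$ map to $D1$. Let $J=\{i\mid
  Y_i\not\lesssim D1\}$ and $X'=\sum_{i\in J}X_i$. As $\ill u\lesssim D1$, no
  $X_i$ with $i\in J$ has a branch, and so neither does $X'$. On the other hand,
  the factors of $\ext u$ with $i\notin J$ have global elements. Thus
  \[
    DX'\cong\prod_{i\in J}DX_i\lesssim\ext u\lesssim D1.
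  \]
  By Lemma~\ref{lem:dual}, $X'$ has a branch after all.
\end{proof}

\begin{lemma}\label{lem:ordinals}
  In a model of (B1)--(B4) with set-indexed joins, define
  $o_\alpha=\bigvee_{\beta<\alpha}\later o_\beta$. Then $\wf(o_\alpha)$ and
  $Do_\alpha\not\le D\later o_\alpha$ for every ordinal $\alpha$.
\end{lemma}
\begin{proof}
  By (B2) it suffices to prove $\wf(o_\alpha)$, which we do by induction. The
  elements $x_\beta=\later o_\beta$, for $\beta<\alpha$, form an increasing
  chain, and satisfy $\wf(x_\beta)$ by (B1). Put
  \[
    u=\bigvee_{\gamma<\alpha}\pair{x_\gamma}{Dx_\gamma},
  \]
  and fix $\beta<\alpha$. The term with index $\gamma$ is below
  $\pair{x_\beta}\top$ if $\gamma\le\beta$, and below $\pair\top{Dx_\beta}$ if
  $\gamma\ge\beta$. So (B3) gives $\ill u\lor\ext u\le Dx_\beta$. Since $\beta$
  was arbitrary,
  \[
    \ill u\lor\ext u\le\bigwedge_{\beta<\alpha}Dx_\beta=Do_\alpha,
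  \]
  and (B4) gives $\wf(o_\alpha)$.
\end{proof}

Let $\chi$ be the formula that encodes (B1)--(B4). It does not depend on
$\lambda$. The following result implies Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:locales}
  The formula $\chi$ is valid in no non-trivial complete algebra. For every
  infinite cardinal $\lambda$ the following are equivalent.
  \begin{enumerate}
    \item No cardinal above $\lambda$ is measurable.
    \item $\chi$ is valid on a rooted frame of size at most $\lambda$.
    \item $\chi$ is valid on a non-empty normal frame of size at most $\lambda$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A non-trivial complete algebra validating $\chi$ yields a model as in
  Lemma~\ref{lem:ordinals}. It is a set, so $o_\alpha=o_{\alpha+1}\ge\later
  o_\alpha$ for some $\alpha$. Then $Do_\alpha\le D\later o_\alpha$, a
  contradiction.

  That (1) implies (2) follows from Lemmas~\ref{lem:encode}, \ref{lem:terms}
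  and~\ref{lem:sound}. That (2) implies (3) is trivial.

  Suppose $\Fr$ is as in (3), and $\kappa>\lambda$ is measurable. We may assume
  $\Fr\in V_\kappa$. Let $j:V\to N$ be an ultrapower embedding with critical
  point $\kappa$, so that $N$ is closed under $\kappa$-sequences and $j$ fixes
  $\Fr$ pointwise. The algebra $\Alg(\Fr)$ yields a model to which
  Lemma~\ref{lem:ordinals} applies. The translations of the terms $\later$ and
  $D$ define functors on presheaves over $\Fr$, for which I keep the same names.
  The element $o_\alpha$ is represented by $O_\alpha=\sum_{\beta<\alpha}\later
  O_\beta$.

  As $\kappa$ is inaccessible, variable-free formulae denote presheaves of size
  ${<}\kappa$. Hence the functors $e_j\land\bd(-)$ and $e_i\land\Box(e_j\to-)$
  preserve size ${<}\kappa$, and also size ${\le}\kappa$. The functor $\later$
  is a composite of these, so $O_\kappa$ and $\later O_\kappa$ have size at most
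  $\kappa$. By \eqref{eq:contra}, $D$ consists of such functors, then one
  exponential $-\Rightarrow K$ cut down to its sort, then more such functors.
  Consequently the computation of $(O_\alpha)_{\alpha\le\kappa}$, $\later
  O_\kappa$ and $D\later O_\kappa$ involves only finite products, colimits, and
  sets of natural transformations whose domain has size at most $\kappa$. By its
  closure, $N$ computes all of these correctly.

  In particular $\later O_\kappa$ is a summand of $j(O_\kappa)=O^N_{j(\kappa)}$.
  We obtain morphisms
  \[
    DO_\kappa\longrightarrow j(DO_\kappa)=D^N(O^N_{j(\kappa)})
    \longrightarrow D^N(\later O_\kappa)=D\later O_\kappa.
  \]
  The first applies $j$ to elements, and the second comes from the inclusion of
  the summand. This contradicts Lemma~\ref{lem:ordinals}.
\end{proof}

\subsection{Related work}

Logics that are incomplete for Kripke frames, and even for complete algebras,
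have been known for some time \cite{thomason72,litak}. The point here is that
ours are complete for presheaves. Lemma~\ref{lem:dual} is a form of Isbell's
theorem relating duality for sets to measurable cardinals \cite{isbell}; the
formulation by monoid actions is Lawvere's. The plan of generating a proper
class by Heyting operations and joins recalls de Jongh's proof that there is no
free complete Heyting algebra on two generators \cite{dejongh}.

\section{Large Cardinals}\label{sec:large}

It remains to show that the set-theoretic hypothesis of the last section cannot
be dropped. Let $\Fr$ be a normal frame, and let $\delta$ be an inaccessible
cardinal with $\Fr\in V_\delta$. The presheaves in $V_\delta$ determine a
subalgebra $\Alg_\delta(\Fr)$ of $\Alg(\Fr)$, which is a set. For suitable
$\delta$ it will turn out to be a locale, and even a space.

\subsection{Completeness}

Recall \cite[Thm.~26.14]{kanamori} that a \emph{Woodin} cardinal $\delta$ is
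inaccessible and has the following property. For each $\mathcal A\subseteq
V_\delta$ there are unboundedly many $\kappa<\delta$ such that, for every
$\gamma<\delta$, some elementary $j:V\to N$ with critical point $\kappa$
satisfies $j(\kappa)>\gamma$, $V_\gamma\subseteq N$, and $j(\mathcal A)\cap
V_\gamma=\mathcal A\cap V_\gamma$.

\begin{lemma}\label{lem:woodin}
  If $\delta$ is Woodin then $\Alg_\delta(\Fr)$ is complete.
\end{lemma}
\begin{proof}
  Let $\mathcal A\subseteq V_\delta$ be a set of presheaves, and choose $\kappa$
  as above with $\Fr\in V_\kappa$. Put $X=\prod(\mathcal A\cap V_\kappa)\in
  V_\delta$. Every lower bound of $\mathcal A$ is below $X$. Given $Y\in\mathcal
  A$, choose $\gamma<\delta$ with $Y\in V_\gamma$, and a corresponding $j$. Then
  $Y\in j(\mathcal A\cap V_\kappa)$, so $Y$ is a factor of the product $j(X)$.
  Applying $j$ and then projecting gives a morphism $X\to Y$. Thus $X$ is the
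  meet of $\mathcal A$.
\end{proof}

\subsection{Points}

An element $d\ne\top$ is \emph{meet-prime} if $x\land y\le d$ implies $x\le d$
or $y\le d$. A complete Heyting algebra is the lattice of open sets of a space
just if, whenever $x\not\le y$, some meet-prime lies above $y$ but not above
$x$.

Fix a strongly compact cardinal $\kappa$ and a connected category $\DD\in
V_\kappa$. Call a presheaf on $\DD$ \emph{small} if it has size ${<}\kappa$, and
\emph{bounded} if it maps to a small pointless presheaf. As $1$ is connected,
coproducts of pointless presheaves are pointless. Hence a coproduct of fewer
than $\kappa$ bounded presheaves is bounded.

\begin{lemma}\label{lem:hajnal}
  If $X\times Y$ is bounded, then so is $X$ or $Y$.
\end{lemma}
\begin{proof}
  Let $X\times Y\lesssim Z$ with $Z$ small and pointless. Suppose first that
  each small set $s$ of elements of $Y$ generates a subpresheaf that admits a
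  morphism $f_s$ to $Z$. By strong compactness there is a $\kappa$-complete
  ultrafilter on the set of all $s$ in which each element of $Y$ belongs to
  almost every $s$. As $Z$ is small, $f_s(y)$ is almost everywhere constant for
  each $y$. These values define a morphism $Y\to Z$.

  Otherwise some small $Y'\subseteq Y$ has no morphism to $Z$. Then
  $Y'\Rightarrow Z$ is small and pointless, and $X$ maps to it.
\end{proof}

We need to pass from bounded presheaves to arbitrary coproducts of them. The
trouble is that a product of two connected presheaves can have very many
components. We will see that only a few of them matter.

A \emph{zigzag} is a finite path of arrows, each traversed forwards or
backwards. There are fewer than $\kappa$ zigzags in $\DD$. A zigzag starting at
$c$ \emph{lifts} from $x\in X(c)$ if it underlies a zigzag that starts at $x$ in
the category of elements of $X$. Call $x$ \emph{total} if every zigzag starting
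at $c$ lifts from it.

\begin{lemma}\label{lem:zigzag}\hfill
  \begin{enumerate}
    \item A presheaf with no total element is bounded.
    \item If $X$ and $Y$ are connected, fewer than $\kappa$ components of
      $X\times Y$ contain a total element.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $\theta(w)$ be the set of zigzags that lift from $w$. Identify
  $w,w'\in W(c)$ if $\theta(m\cdot w)=\theta(m\cdot w')$ for all arrows $m$ out
  of $c$. This is a congruence on $W$ with a small quotient. Suppose the
  quotient has a global element, consisting of classes $s_c\subseteq W(c)$.

  We show by induction on length that every zigzag starting at any $c$ lifts
  from every member of $s_c$. Let its first step lead from $c$ to $c'$. The
  classes are non-empty and compatible, so whichever its direction this step
  lifts to one from some $w\in s_c$ to some $w'\in s_{c'}$. The rest of the
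  zigzag lifts from $w'$. So the whole lifts from $w$, and hence from every
  member of $s_c$, as $\theta$ is constant there. Thus $W$ has a total element.

  (2) Fix a total element $(x_0,y_0)$ over some $c_0$, if there is one. Then
  $y_0$ is total. For each zigzag $\zeta$ from $c_0$ to $c_0$ fix a lift from
  $y_0$, and call its endpoint $y_\zeta$.

  Let $(x,y)$ be any total element. Join $y$ to $y_0$ in $Y$, and lift the
  underlying zigzag from $x$. This connects $(x,y)$ to some $(x',y_0)$. Now join
  $x'$ to $x_0$ in $X$, over some zigzag $\zeta$. This connects $(x',y_0)$ to
  $(x_0,y_\zeta)$. There are fewer than $\kappa$ elements of this last form.
\end{proof}

\begin{proposition}\label{prop:prime}
  The coproduct $G$ of all pointless presheaves in $V_\kappa$ is meet-prime for
  the order $\lesssim$.
\end{proposition}
\begin{proof}
  $G$ is pointless, and a presheaf maps to it iff all its components are
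  bounded. Suppose $X\times Y\lesssim G$ while neither factor maps to $G$.
  Passing to components, we may assume that $X$ and $Y$ are connected and not
  bounded. By Lemma~\ref{lem:zigzag}(2), $X\times Y$ is the coproduct of fewer
  than $\kappa$ components, each of which is bounded, and of a presheaf with no
  total element. By Lemma~\ref{lem:zigzag}(1) it is bounded. This contradicts
  Lemma~\ref{lem:hajnal}.
\end{proof}

\begin{lemma}\label{lem:spatial}
  If $\delta$ is Woodin and a limit of strongly compact cardinals, then
  $\Alg_\delta(\Fr)$ is the lattice of open sets of a space.
\end{lemma}
\begin{proof}
  It is complete by Lemma~\ref{lem:woodin}. Let $X,Y\in V_\delta$ with $X\not\le
  Y$. Some component $Q$ of $P\times X$ has no morphism to $Y$. Its category of
  elements $\DD$ is connected. Restriction $Q^*:[\CC,\Set]\to[\DD,\Set]$
  preserves products and has a right adjoint $Q_*$. Moreover, $Q^*W$ has a
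  global element iff $Q\lesssim W$.

  Choose a strongly compact $\kappa<\delta$ with $\DD,Q^*Y\in V_\kappa$. Take
  $G$ as in Proposition~\ref{prop:prime}, and put $d=Q_*G\in V_\delta$. Since
  $Q^*P$ has a global element,
  \[
    W\le d\quad\text{iff}\quad Q^*P\times Q^*W\lesssim G
    \quad\text{iff}\quad Q^*W\lesssim G.
  \]
  So $d$ is meet-prime. We have $Y\le d$ because $Q^*Y$ is small and pointless,
  and $X\not\le d$ because $Q^*X$ has a global element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
  Let $L\in\Two$ and $\varphi\notin L$. There is a normal frame $\Fr$ that
  validates $L$, and finitely many presheaves on it that refute $\varphi$. If
  $V_\delta$ contains all of these then $\Alg_\delta(\Fr)$ validates $L$ and
  refutes $\varphi$. The first claim follows from Lemma~\ref{lem:woodin}. The
  second follows from Lemma~\ref{lem:spatial}, because an extendible cardinal is
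  both Woodin and a limit of supercompact, hence strongly compact, cardinals
  \cite[\S\S22, 23, 26]{kanamori}.
\end{proof}

Vop\v{e}nka's principle implies that there is a proper class of extendible
cardinals \cite[\S24]{kanamori}, and the constructible universe has no
measurable cardinals \cite[\S5]{kanamori}. This justifies the two pictures given
in the introduction.

\begin{corollary}
  Each of the statements $\Two\subseteq\Loc$ and $\Two\subseteq\Top$ implies
  that there is a proper class of measurable cardinals. They are independent of
  ZFC, provided that ZFC is consistent with a proper class of Woodin (resp.\
  extendible) cardinals.
\end{corollary}
\begin{proof}
  If the measurable cardinals are bounded, Theorem~\ref{thm:locales} gives a
  rooted frame whose logic is consistent but has no non-trivial complete
  algebra. This happens in the constructible universe. The consistency of the
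  two statements is Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Related work}

Long descending chains in the homomorphism order are the subject of the weak
Vop\v{e}nka principle of Ad\'amek, Rosick\'y and Trnkov\'a \cite{art}. Wilson
\cite{wilson} proved it equivalent to the assertion that the class of ordinals
is Woodin, and Lemma~\ref{lem:woodin} is the easy half of his argument,
transposed to presheaves. Lemma~\ref{lem:hajnal} adapts an argument of Hajnal on
the chromatic number of products of infinite graphs; see \cite{hajnal,rinot}.

\section{Other related work}

In a sequel to \cite{kavvos1}, Kavvos \cite{kavvos2} introduces \emph{stable}
semantics, which matches the algebraic semantics in completeness, and
categorifies it using product-preserving presheaves. That work changes the
frames and restricts the interpretations of variables. The results here concern
the original semantics, with arbitrary presheaves. Proposition~\ref{prop:top}
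shows that it does not characterise every logic.

The completeness theorems of Mitchell and Moggi \cite{mitchell} and of Awodey
and Rabe \cite{awodey} compare a fixed calculus with its presheaf models. My
question has instead been which axiomatic extensions of a logic such models can
characterise. I know of no earlier comparison of the two-dimensional semantics
with the hierarchy of \cite{bh}.

Two matters are left open. First, Theorem~\ref{thm:main} places the strength of
$\Two\subseteq\Loc$ between a proper class of measurable cardinals and a proper
class of Woodin cardinals, but does not determine it. Second, the results of
\S\ref{sec:large} apply equally to intermediate logics, whereas both separating
formulae make essential use of modalities. I do not know whether some
intermediate logic is complete for presheaves but not for Kripke frames.

\end{document}
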